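\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ku}{\Bbbk}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Vc}{\operatorname{Vec}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The classification of reflection fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify reflection fusion categories up to twisting, for every odd prime $p$ and without assuming irreducibility. An irreducible orthogonal reflection group over $\F_p$ carries exactly one such category, except for $O_2(7,3)$ and $O_i^-(8,3)$, which carry exactly three. This settles the cases left open by Etingof and Galindo and corrects their count for $O_2(3,p)$. For an arbitrary orthogonal reflection group, we parametrize the categories by the solutions of explicit linear and quadratic equations over $\F_p$.
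\end{abstract}

\maketitle

\section{Introduction}

In this paper we complete the classification of irreducible reflection fusion categories begun by Etingof and Galindo \cite{EG}, and extend it to all reflection fusion categories. Let $(V,Q)$ be a quadratic space over $\F_p$, with $p$ odd, and let $G\subset O(V,Q)$ be generated by reflections. The reflection fusion categories with group $G$ are the $G$-crossed extensions of the pointed braided category $\Vc_{(V,Q)}$ which induce the given action on $V$. Up to twisting by $H^3(G,\ku^\times)$, they correspond to the classes in $H^2(G,V)$ whose square in $H^4(G,\ku^\times)$ vanishes.

For irreducible $G$, \cite[Theorem 5.10]{EG} gives uniqueness unless $G$ is $O_2(3,p)$ with $p>3$, $O_2(5,3)$, $O_2(7,3)$ or $O_2^-(8,3)$. It asserts that there are $p$ categories in the first case, and leaves the other three open. We prove (Theorem \ref{thm:irr}) that \emph{there are exactly three categories for $O_2(7,3)$ and $O_i^-(8,3)$, and exactly one for every other irreducible group}. In particular, $H^2(G,V)=0$ for $O_2(3,p)$ and $O_2(5,3)$, contrary to \cite[Table 3]{EG}: the non-zero classes of the commutator subgroup used there are not invariant under reflections.

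An arbitrary $G$ is a central product of indecomposable reflection groups. Each of these has a type $(H,r)$, where $H$ is an irreducible reflection group and $r$ counts isotropic directions in which the roots can be translated. We find that a short list of types is exceptional. For $r=0$ these are the two groups above; for $r=1$ they come from the complex reflection groups $G_{24},G_{33},G_{34}$; for $r=2$ they come from symmetric groups; and there is one more, with $r=p=3$. If the Schur multiplier of $G$ has order prime to $p$, there are exactly $p^k$ categories, where $k$ is the number of exceptional components. In general the multiplier contributes further parameters, and the obstruction need not vanish. Our main result, Theorem \ref{thm:main}, determines both \emph{for every $G$}.

Besides \cite{EG}, we use the Schur multipliers of the orthogonal groups, standard facts on $G_{24},G_{33},G_{34}$, and the existence of a non-split extension $3^8\cdot\Omega^-(8,3)$. Our use of the Coxeter--Todd lattice was suggested by the action of $\Omega^-(8,3).2$ on an orbifold of its vertex operator algebra \cite{CLS}, although no vertex algebras enter the proofs. For $p=3$, non-split extensions and subgroups of wreath products like those below occur in the theory of $3$-transposition groups \cite{CH}.

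The paper is arranged as follows. Section 2 contains preliminaries, and Section 3 computes some cohomology groups of irreducible reflection groups. In Section 4 we describe the indecomposable groups and find the exceptional types. Section 5 treats the classes coming from the Schur multiplier and their products. The classification theorems are proved in Section 6.

\section{Preliminaries on reflection categories and reflection groups}

Throughout, $p$ is an odd prime and $\ku$ is an algebraically closed field of characteristic zero. Quadratic spaces are non-degenerate and over $\F_p$, and $Q(v)=(v,v)$. A \emph{root} of a reflection group $G$ is an anisotropic vector $a$ whose reflection $r_a$ lies in $G$. We write $[g,h]=ghg^{-1}h^{-1}$.

We use basic group cohomology \cite{Br} freely. In particular, restriction to a subgroup of index prime to $p$ is injective on $p$-primary classes, and the cohomology of an $\F_p$-module vanishes if a central element acts on it by $-1$.

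\subsection{The obstruction}

Fix embeddings $\F_p\subset\Q/\Z\subset\ku^\times$. If a finite group $\Gamma$ acts on $Y$ preserving a symmetric pairing with values in $\Q/\Z$, then $L\in H^2(\Gamma,Y)$ has a square
\[
L^2\in H^4(\Gamma,\Q/\Z)=H^4(\Gamma,\ku^\times).
\]
Let $\cR(G,V)$ be the set of reflection fusion categories with trivial component $\Vc_{(V,Q)}$ and reflection group $G$, up to twisting. As in \cite{ENO}, equivalences of extensions are the identity on $G$ and on the trivial component.

\begin{theorem}[{\cite[Theorems 4.3 and 6.2]{EG}}]\label{thm:EG}
The set $\cR(G,V)$ is in bijection with $\{L\in H^2(G,V):L^2=0\}$.
\end{theorem}

\begin{lemma}\label{lem:lattice}
Let $\Lambda\subset\Lambda'$ be $\Gamma$-lattices of the same rank, with an invariant rational symmetric form such that $(\Lambda,\Lambda')\subset\Z$. If $L\in H^2(\Gamma,\Lambda'/\Lambda)$ lifts to $H^2(\Gamma,\Lambda')$, then $L^2=0$.
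\end{lemma}

\begin{proof}
The class $L^2$ lifts to $H^4(\Gamma,\Q)=0$.
\end{proof}

\subsection{Irreducible reflection groups}

Let $W$ be a quadratic space of dimension $n$. Let $\theta:O(W)\to\{\pm1\}$ be the spinor norm, so that $\theta(r_a)=1$ exactly when $Q(a)$ is a square, and let $O^\theta(W)$ be its kernel. It contains $-1$ exactly when $\det W$ is a square.

For $p=3$ we denote $O^\theta(W)$ by $J_n$ if $\det W=1$ and by $K_n$ if $\det W=-1$. We do not distinguish groups which differ by a rescaling of $Q$. In the notation of \cite{EG},
\[
\begin{gathered}
K_3=A_3,\quad K_4=\ol A_4,\quad K_5=\ol E_5=O_2(5,3),\quad K_7=O_2(7,3),\\
K_8=O_i^-(8,3),\quad J_5=O_1(5,3),\quad J_6=O_i^-(6,3),\quad J_7=O_1(7,3).
\end{gathered}
\]
For $n\ge3$ the group $O^\theta(W)$ is an irreducible reflection group, except for $J_3$ and $J_4$. The reflections of $J_4$ generate a normal subgroup of index $3$ and type $D_4$.

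By the classification \cite{ZS}, see \cite[Theorem 3.7]{EG}, an irreducible reflection group $H\subset O(W)$ is of one of the following two kinds.

\emph{Coxeter groups.} Here $H$ is a finite irreducible Coxeter group and $W=X/\rad X$, where $X$ is the reflection representation over $\F_p$, with the simple roots as a basis. We have $X=W$ except in two \emph{singular} cases, in which $\rad X$ is a line $\langle\delta\rangle$. These are $\ol A_n$, where $H=S_{n+2}$, $p\mid n+2$ and $n\ge3$, and $\ol E_5$, where $H$ is the Weyl group of $E_6$ and $p=3$. We call $H$ \emph{symmetric} if it is $A_n$ with $n\ge2$, or $\ol A_n$. Then $H=S_N$ and $X=\{x\in\F_p^N:\sum x_l=0\}$.

\emph{Non-Coxeter groups.} Any other $H$ is $O(W)$ or $O^\theta(W)$ with $n\ge3$, and we put $X=W$. The commutator subgroup $\Omega(W)$ is perfect. If $p=3$, then $n\ge5$ or $H=O^-(4,3)=\{\pm1\}\times S_6$.

\begin{lemma}\label{lem:dihedral}
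Let $E$ be an extension of a group $\Gamma$ by an $\F_p$-module $Y$. Let $s,t\in\Gamma$ be involutions with $(st)^k=1$, and suppose that no non-zero vector of $Y$ is negated by both. Then $s,t$ lift to involutions, and any such lifts satisfy $(\tilde s\tilde t)^k=1$. In particular, if $H$ is Coxeter then
\[
H^2(H,W)=H^2(H,\F_p)=0.
\]
\end{lemma}

\begin{proof}
Lifts exist because $p$ is odd. The element $(\tilde s\tilde t)^k\in Y$ is inverted by $\tilde s$ and by $\tilde t$, so it is trivial. For the last statement, lift the Coxeter presentation.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $Y$ be an $\F_pH$-module whose composition factors are trivial, apart from at most one copy of $W$. Let $d:X\times X\to Y$ be bilinear and equivariant.
\begin{enumerate}
\item[(a)] If $d$ is alternating, then $d=0$.
\item[(b)] If $Y$ is trivial or $H$ is not symmetric, then $d(x,y)=(x,y)c$ with $c\in Y^H$.
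\item[(c)] If $H=S_N$ is symmetric, then $d(x,y)=\sum_lx_ly_lc_l$, where $S_N$ permutes the vectors $c_l\in Y$.
\item[(d)] The invariant trilinear forms on $X$ are the multiples of $\sum x_ly_lz_l$ if $H$ is symmetric, and are zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
No non-zero vector of $Y$ is negated by two distinct reflections. Hence $d(a,b)=0$ for non-proportional roots $a,b$ whenever $d$ is alternating or $a\perp b$. This proves (a), and shows that $d$ is always symmetric.

(b) We claim that $d(a,a^\perp)=0$ for each root $a$. If $Y$ is trivial, apply $r_a$. This also covers $I_2(k)$ with $k\ge5$ odd, since then $p\nmid|H|$ and $W$ does not occur in $W\otimes W$. In all other cases $a^\perp$ is spanned by roots. Indeed, for Coxeter groups the roots orthogonal to $a$ contain a parabolic subsystem of corank one, and for non-Coxeter groups $a^\perp$ is spanned by vectors of norm $1$. The claim gives
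\[
d(a,b)=(a,b)\,d(a,a)/Q(a)=(a,b)\,d(b,b)/Q(b).
\]
By irreducibility, $c=d(a,a)/Q(a)$ is independent of $a$.

(c) Let $\epsilon_l$ be the standard basis of $\F_p^N$. For distinct $l,j,k$, put $c_l=d(\epsilon_l-\epsilon_j,\epsilon_l-\epsilon_k)$. By the first paragraph this is independent of $j,k$. The formula therefore holds for non-proportional roots, and so in general, because each root $\epsilon_l-\epsilon_j$ is a sum of two others.

(d) Take $Y=X^*$. It has no invariants, and for $H=S_N$ the functionals fixed by the stabilizer of $l$ are the multiples of $z\mapsto z_l$.
\end{proof}

\subsection{Three complex reflection groups}\label{sub:complex}

We recall the following from \cite{Co,CS,LT}. Let $p=7$ for $G_{24}$ and $p=3$ for $G_{33},G_{34}$. Put $\pi=\sqrt{-p}$ and $\mathcal O=\Z[(1+\pi)/2]$. Each group is generated by reflections of order two and preserves a Hermitian $\mathcal O$-lattice $(\Lambda,h)$ of determinant prime to $p$.

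The images of these groups on $W=\Lambda/\pi\Lambda$ are $O_1(3,7)$, $J_5$ and $J_6$. The kernel is trivial for the first two, and consists of the cube roots of unity for $G_{34}$. The lattice of $G_{34}$ is the Coxeter--Todd lattice. The group $G_{33}$ is the stabilizer of a root of norm $2$ in it, and acts on the orthogonal complement.

The module $D=\Lambda/p\Lambda$ is an extension of $W$ by $\pi D\cong W$. It has the invariant symplectic form $(h(x,y)-h(y,x))/\pi$ modulo $p$. For this form $\pi D$ is Lagrangian, and the pairing of $D/\pi D$ with $\pi D$ is a non-zero multiple of the form of $W$.

\emph{The extension $D$ does not split.} Otherwise $D\cong W\otimes\mathcal O/p$, and all traces over $\mathcal O/p$ would lie in $\F_p$. But $G_{24}$ has an element of trace $(-1+\pi)/2$. The other two groups contain $G(3,3,3)$, and so have elements with trace in $e^{2\pi i/3}+\Z$.

\section{Cohomology of irreducible reflection groups in low degrees}

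\subsection{The stabilizer of an isotropic vector}

We regard $u\wedge w$ as the operator $v\mapsto(v,w)u-(v,u)w$. For $e$ isotropic and $x\perp e$, the Eichler transformation $t_e(x)=\exp(e\wedge x)$ is
\[
t_e(x)v=v+(v,x)e-(v,e)x-\tfrac12Q(x)(v,e)e .
\]
Let $H$ be non-Coxeter. Write $W=\langle e,f\rangle\perp W'$, with $e,f$ isotropic and $(e,f)=1$. The stabilizer of $e$ in $H$ is
\[
P=T\rtimes H',\qquad T=t_e(W')\cong W',\quad H'=H\cap O(W').
\]
It has index prime to $p$. Note that $J_n'=K_{n-2}$ and $K_n'=J_{n-2}$.

Let $z_\lambda$ act by $\lambda,1,\lambda^{-1}$ on $e,W',f$. A vector has \emph{weight} $j\in\Z/(p-1)$ if every $z_\lambda$ multiplies it by $\lambda^j$. Thus $T$ has weight $1$. We have $\theta(z_\lambda)=\lambda^{(p-1)/2}$. If $-1\notin H$, then $\theta(z_\lambda)z_\lambda\in H$, so
\begin{equation}\label{eq:weight}
H^*(H,W)\text{ has weight }(p-1)/2 .
\end{equation}

\begin{lemma}\label{lem:T}
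We have $W^T=\langle e\rangle$ and $(S^2W)^T=\langle e^2,Q\rangle$.
\begin{enumerate}
\item[(a)] If $n=3$, the weights of $H^1(T,W)$, $H^2(T,W)$ and $H^1(T,S^2W)$ lie in $\{-2\}$, $\{0\}$ and $\{-1,-3\}$ respectively.
\item[(b)] If $n\ge4$, then $H^1(T,W)$ and $H^1(T,S^2W)$ have weight $-1$. The latter embeds, as an $H'$-module, in the trilinear forms on $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=3$, then $p\ge5$ and $T$ is cyclic. The module $W$ is one Jordan block, and $S^2W$ is a sum of blocks of sizes $1$ and $5$. For a block, $H^1$ embeds in $H^1$ of its top quotient, and $H^2$ is a quotient of $H^2$ of its socle. Both $H^1(T,\F_p)$ and $H^2(T,\F_p)$ have weight $-1$, which gives the assertions.

Let $n\ge4$. Grade $Y=W$ or $S^2W$ by giving $e,W',f$ degrees $1,0,-1$, and let $\partial_x$ be the derivation induced by $e\wedge x$. The joint kernel of the $\partial_x$ is $\langle e\rangle$, respectively $\langle e^2,Q\rangle$, and it consists of invariants. The spectral sequence of the filtration $Y_{\ge j}$ therefore gives the stated $Y^T$. It also embeds the $j$-th graded piece of $H^1(T,Y)$ in
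\[
\{\gamma\in\Hom(W',Y_j):\partial_x\gamma(y)=\partial_y\gamma(x)\}\big/\{x\mapsto\partial_xv:v\in Y_{j-1}\},
\]
which has weight $j-1$. We check that this space is zero for $j\ne0$.

In the top degree every $\gamma$ is a coboundary. In the bottom degree $\gamma$ is a functional $\xi$ with $\xi(x)y=\xi(y)x$, so it is zero. Now let $Y=S^2W$. For $j=1$ we have $\gamma(x)=e\cdot Ax$ with $A$ symmetric, and this comes from $S^2W'$. For $j=-1$ we have $\gamma(x)=f\cdot Ax$ with $y\cdot Ax=x\cdot Ay$ in $S^2W'$. Hence $A$ is scalar and $\gamma$ comes from $\langle f^2\rangle$.

Finally, for $j=0$ there is a unique coboundary from $fW'$ which removes the $ef$-component of $\gamma$. What remains lies in $\Hom(W',S^2W')$.
\end{proof}

\subsection{Three cohomology groups}

Let $M(H)$ be the $p$-part of the Schur multiplier of $H$. Since $H$ is generated by involutions, it has a universal central extension $\wh H$ by $M(H)$. This group is generated by the involutions lifting reflections, and $H^1(\wh H,\F_p)=H^2(\wh H,\F_p)=0$.

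\begin{proposition}\label{prop:low}
Let $H\subset O(W)$ be an irreducible reflection group.
\begin{enumerate}
\item[(a)] $H^1(H,X^*)=H^1(\wh H,X^*)=0$. Hence $H^1(H,W)$ has dimension one if $H$ is singular, and is zero otherwise.
\item[(b)] $M(H)=\Z/3$ for $J_6$ and $J_7$, and $M(H)=0$ otherwise. Moreover $\wh J_6=G_{34}$.
\item[(c)] $H^1(\wh H,S^2W)$ has dimension one for $O_1(3,7)$, $J_5$ and $J_6$, and is zero otherwise. Moreover $H^1(J_6,S^2W)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $(X^*)^H=0$, the two groups agree, and it suffices to bound the dimension of the space of cocycles by $\dim X$. The value of a cocycle on a reflection lies in its $(-1)$-eigenline. This settles the Coxeter case.

Otherwise we may assume $-1\notin H$. If $p\ge5$, compare \eqref{eq:weight} with the weights of $W^T$ and $H^1(T,W)$. They can agree only for $O_2(3,5)$, which is the Coxeter group $\ol A_3$. If $p=3$, then $H=K_n$ with $n\ge6$. Write $W=W_1\perp\langle b\rangle$ with $Q(b)=-1$. The stabilizer $J_{n-1}$ of $b$ contains $-1_{W_1}$ and is generated by reflections, so its cocycles form a space of dimension $n-1$. It is transitive on the roots $w+b$ with $w\in W_1$. Hence it generates $H$ together with one more reflection, and the bound follows.

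(b) By Lemma \ref{lem:dihedral} we may assume that $H$ is non-Coxeter. Then $M(H)$ is a quotient of the $p$-part of the multiplier of $\Omega(W)$. This $p$-part is trivial except for $\Omega^-(4,3)$, $\Omega^-(6,3)$ and $\Omega(7,3)$, where it is $\Z/3$, $(\Z/3)^2$ and $\Z/3$ \cite[\S6.1]{GLS}. The cases $O^-(4,3)=\{\pm1\}\times S_6$ and $J_7=\{\pm1\}\times\Omega(7,3)$ are clear.

Whenever $H'$ is an irreducible reflection group, it has no invariants in $H^2(T,\F_p)=T^*\oplus\wedge^2T^*$. We then have an exact sequence
\begin{equation}\label{eq:H2P}
0\to H^2(H',\F_p)\to H^2(P,\F_p)\to H^1(H',T^*).
\end{equation}
For $H=O^-(6,3)$, $O(7,3)$ and $K_7$ both outer terms vanish. For $J_6$ the sequence gives $\dim H^2(H,\F_3)\le1$, and $G_{34}$ is a non-split central extension.

(c) A class in $H^1(\wh H,S^2W)$ defines an extension $D$ of $W$ by $W$ with an invariant symplectic form, for which the submodule is Lagrangian and the induced pairing is $(\ ,\ )$. Conversely, every such $D$ defines a class. The class is zero exactly when $D$ splits, since $S^2W$ is a summand of $\operatorname{End}W$. Thus Subsection \ref{sub:complex} gives non-zero classes in the three stated cases.

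Suppose that $H$ is Coxeter. The $(-1)$-eigenspace $D_i$ of a simple reflection $s_i$ is a symplectic plane, and $D_i\perp D_j$ for distinct non-adjacent nodes. Since the diagram is a tree, we can successively choose pairwise orthogonal lifts $\tilde a_i\in D_i$ of the simple roots. The vector $(1-s_i)\tilde a_j\in D_i$ is orthogonal to $\tilde a_i$, hence proportional to it. So the span of the $\tilde a_i$ is an isotropic submodule mapping onto $W$, and $D$ splits.

Suppose that $H$ is non-Coxeter with $n=3$. Then $H$ contains $z_\lambda$ for every square $\lambda$, and contains one of $\pm z_\lambda$ for every $\lambda$ unless $H=O_1(3,p)$. By Lemma \ref{lem:T}(a), a non-zero class requires $H=O_1(3,p)$ and $(p-1)/2\mid3$. So $p=7$, and the relevant weight space is a line.

Let $n\ge4$, and write the stabilizer of $\langle e\rangle$ as $T\rtimes H''$. Then $H^1(H'',\langle e^2,Q\rangle)=0$. Indeed, for $p\ge5$ the subgroup $H'$ has index prime to $p$, acts trivially and is generated by involutions. For $p=3$ the group $H''$ acts trivially and is isomorphic to $O(W')$ or $\{\pm1\}\times O(W')$. Hence $H^1(H,S^2W)$ embeds in $H^1(T,S^2W)^{H''}$.

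By Lemma \ref{lem:T}(b), this space is zero if $H$ contains some $z_\lambda\ne1$ or if $-1\in H'$. This leaves $H=J_n$. By Lemma \ref{lem:bilinear}(d), the invariant trilinear forms on $W'$ form a line for $n=5$ and vanish for $n\ge6$. (For $n=6$ the form $\sum x_ly_lz_l$ does not descend to $W'$.)

It remains to pass from $H$ to $\wh H$. For $J_6$, inflation and restriction embed $H^1(\wh H,S^2W)$ in the line $\Hom(M(H),\langle Q\rangle)$. For $J_7$ the line $\langle Q\rangle$ is a summand of $S^2W$, so no new class appears.
\end{proof}

\section{Indecomposable reflection groups}

\subsection{Structure}

A non-trivial reflection group $G\subset O(V)$ is \emph{indecomposable} if its roots cannot be divided into two non-empty mutually orthogonal sets. In this section $G$ is indecomposable, $U$ is the span of its roots, $R=U\cap U^\perp$ and $W=U/R$. An invariant subspace of $U$ which is not contained in $R$ contains a root, and then all roots. So the image $H$ of $G$ in $O(W)$ is absolutely irreducible.

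We attach a model group to each pair $(H,r)$ with $r\ge0$. Let $R_0$ have basis $e_1,\dots,e_r$. Put
\[
\wh U=X\oplus R_0,\qquad \wh R=\rad X\oplus R_0,
\]
with the form pulled back from $X$. Let $\cN$ be generated by copies $t_1(X),\dots,t_r(X)$ of $X$ and central elements $c_{jk}=c_{kj}^{-1}$ of order $p$ (with $c_{jj}=1$), subject to
\begin{equation}\label{eq:rel}
[t_j(x),t_k(y)]=c_{jk}^{(x,y)} .
\end{equation}
This is a central extension of $X\otimes R_0$ by $\wedge^2R_0$, of exponent $p$, with an action of $H\times GL(R_0)$. Put $\wh G=\cN\rtimes\wh H$. It has the central subgroup
\[
C=M(H)\oplus\wedge^2\wh R,
\]
where we identify $c_{jk}$ with $e_k\wedge e_j$ and, for singular $H$, $t_j(\delta)$ with $e_j\wedge\delta$. We denote by $b_{jk}$ and $m_j$ the coordinates on $C$ dual to $c_{jk}$ and $t_j(\delta)$, and by $m$ a coordinate on $M(H)$.

\begin{proposition}\label{prop:structure}
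For some $r$ there are a form-preserving surjection $\wh U\to U$, injective on $R_0$, and a surjection $\wh G\to G$ sending $t_j(x)$ to $t_{e_j}(x)$. The kernel of the action of $\wh G$ on $U$ is $C$. On $V$, the group $M(H)$ acts trivially and $z\in\wedge^2\wh R$ acts as $1+z$.
\end{proposition}

We call $(H,r)$ the \emph{type} of $G$.

\begin{proof}
The map $g\mapsto(g-1)|_U$ sends the kernel of $G\to H$ onto an $H$-submodule of $\Hom(W,R)$. This submodule is $\Hom(W,R_0)$ for some $R_0\subset R$. Hence the set of roots is stable under translation by $R_0$. Also $U/R_0$ is an $H$-module without trivial quotients, which extends $W$ by a trivial module. By Proposition \ref{prop:low}(a), it is $W$ or $X$.

Identify $U/R_0$ with a complement of $R_0$ in $U$. The roots in this complement generate a copy of $H$. This is clear if the complement is non-degenerate. Otherwise it follows from the Coxeter relations, which in the simply laced case depend only on the inner products of the simple roots.

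For such a root $a$ and for $e\in R_0$, we have $r_{a+e}r_a=t_e(2a/Q(a))$. So $G$ is generated by $H$ and the $t_{e_j}(x)$. These satisfy \eqref{eq:rel} with $c_{jk}=1+e_k\wedge e_j$. The other assertions follow from the formula for $t_e(x)$.
\end{proof}

We call an involution of $\wh G$ a reflection if it acts as one on $V$. These involutions generate $\wh G$.

The group $\wh G$ also acts, by the same formulas, on any quadratic space containing $\wh U$. Given $\xi\in\wh U^*$, represent it by a vector $\hat v$ of such a space, and let $\chi_\xi(g)$ be the image of $(g-1)\hat v$ in $U$. Then $\chi_\xi$ is a cocycle which vanishes on $M(H)$, and
\begin{equation}\label{eq:chi}
\chi_\xi(u\wedge w)=\xi(w)u-\xi(u)w\in R\qquad(u,w\in\wh R).
\end{equation}

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item[(a)] Every $1$-cocycle $\wh G\to V$ equals $\chi_\xi$ for a unique $\xi$. It is the coboundary of $v\in V$ exactly when $\xi=(v,\cdot)$.
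\item[(b)] $H^1(\wh G,\F_p)=H^2(\wh G,\F_p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the reflection with root $a\in\wh U$, the cocycle $\chi_\xi$ takes the value $-2\xi(a)a/Q(a)$. This gives uniqueness and the last statement. The cocycles of $\wh H$ form a space of dimension at most $\dim X$: count generators in the Coxeter case, and use Proposition \ref{prop:low}(a) otherwise. Since $\wh G$ is generated by $\wh H$ and $r$ further reflections, its cocycles form a space of dimension at most $\dim\wh U$.

(b) The statement on $H^1$ is clear. By Proposition \ref{prop:low}(a), Lemma \ref{lem:bilinear}(a) and the Lyndon--Hochschild--Serre spectral sequence, $H^2(X\rtimes\wh H,\F_p)=0$. So a central extension of $\wh G$ by $\F_p$ splits over each $t_j(X)\rtimes\wh H$, and the splittings agree on $\wh H$. Lifts of $c_{jk}$ are central, because $H^1(\wh G,\F_p)=0$. By Lemma \ref{lem:bilinear}(b) they can be chosen to satisfy \eqref{eq:rel}.
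\end{proof}

\subsection{The exceptional extensions}

We call the types in Table \ref{tab:exc} \emph{exceptional}.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|c|}
\hline
$(H,r)$ & $p$ & $\dim C$ & $\kappa$ & $q$\\ \hline
$(K_7,0)$, $(K_8,0)$ & $3$ & $0$ & $0$ & $0$\\ \hline
$(O_1(3,7),1)$ & $7$ & $0$ & $0$ & $0$\\ \hline
$(J_5,1)$ & $3$ & $0$ & $0$ & $0$\\ \hline
$(J_6,1)$ & $3$ & $1$ & bijective & $0$\\ \hline
$(A_n,2)$, $n\ge2$ & $p\nmid n+1$ & $1$ & $0$ & $2(n+1)Q(a)\,b_{12}^2$\\ \hline
$(\ol A_n,2)$ & $p\mid n+2$ & $3$ & $z\mapsto z\wedge{-}$ & $0$\\ \hline
$(A_1,3)$ & $3$ & $3$ & $z\mapsto z\wedge{-}$ & $0$\\ \hline
\end{tabular}
\medskip
\caption{The exceptional types. Here $a$ is a root, and in the last two rows $\wedge^3\wh R$ is identified with $\F_p$.}\label{tab:exc}
\end{table}

The last two columns refer to the following notions. Let $E$ be an extension of $\wh G$ by $U$, and let $\tilde z$ lift $z\in C$. Then $g\mapsto[g,\tilde z]$ is a cocycle $\chi_\xi$ of $\wh G$. The restriction $\kappa(z)=\xi|_{\wh R}$ is independent of the lift, and defines a linear map $\kappa:C\to\wh R^*$.

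Next, the class $\mu\in H^2(\wh G/C,C)$ of $\wh G$ turns linear forms on $C$ into classes of degree two. By taking cup products, it turns a quadratic form $q$ on $C$ into a class $q(\mu)\in H^4(\wh G/C,\Q/\Z)$.

\begin{proposition}\label{prop:exist}
For each exceptional type with $r\ge1$ there is a non-split extension $E$ of $\wh G$ by $U$ with the following properties.
\begin{enumerate}
\item[(a)] Its class has square zero.
\item[(b)] The preimage of $C$ has exponent $p$, and $\kappa$ is as in Table \ref{tab:exc}.
\item[(c)] For $(A_n,2)$, the class of $E/R$ is inflated from a class in $H^2(\wh G/C,W)$ whose square is $-q(\mu)$, with $q$ as in Table \ref{tab:exc}.
\end{enumerate}
\end{proposition}

\begin{proof}
We may multiply the class by a non-zero scalar, so it suffices to find $\kappa$ up to a scalar and $q$ up to a square.

\emph{The case $r=1$.} Let $\tilde D$ be the Heisenberg group of exponent $p$ of the symplectic module $D=\Lambda/p\Lambda$ of Subsection \ref{sub:complex}. Put $E=\tilde D\rtimes\wh H$. The preimage of $\pi D$ in $\tilde D$ is isomorphic to $U$, and the quotient of $E$ by it is $\wh G$. The extension is non-split because $D$ is.

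The form on $U$ factors through $W$, so the square can be computed from $E/R=D\rtimes\wh H$. This is the reduction of the extension $\Lambda\rtimes\wh H$ of $\wh G$ by $\pi\Lambda$. Lemma \ref{lem:lattice}, applied to $p\Lambda\subset\pi\Lambda$ and the form $p^{-2}\operatorname{Tr}h$, gives (a).

For $J_6$, a primitive cube root of unity in $\wh H$ has order $3$, centralizes $\wh H$ and acts non-trivially on $D$. The corresponding $\xi$ is therefore non-zero and vanishes on $W$. This gives (b).

\emph{The case $H=S_N$, $r=2$.} First suppose $(x,y)=\sum x_ly_l$. Let $F$ be the largest quotient of class three of $\langle u_1,u_2:u_1^p=u_2^p=1\rangle$. It has order $p^5$. Its commutator subgroup $F_2$ is elementary abelian, with basis $c=[u_1,u_2]$ and $e_j=[u_j,c]$. Put $F_3=\langle e_1,e_2\rangle$ and
\[
\Gamma=\Bigl(\{g\in F^N:\textstyle\prod g_l\in F_2\}\big/\{g\in F_3^N:\textstyle\prod g_l=1\}\Bigr)\rtimes S_N .
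\]
The elements $(c^{y_l})_l$ with $y\in X$, together with the image of $F_3^N$, form a normal subgroup $X\oplus R_0=\wh U$. The element $t_j(x)=(u_j^{x_l})_l$ acts on it by $y\mapsto y+(x,y)e_j$. The quotient $\Gamma/\wh U$ is $\wh G$, with $c_{12}$ the image of $(c,1,\dots,1)$. Let $E$ be the pushout of $\Gamma$ along $\wh U\to U$.

Put
\begin{equation}\label{eq:x0}
a=(1,-1,0,\dots,0),\qquad x_0=(1,1,-2,0,\dots,0).
\end{equation}
The elements $t_1(x_0)$ and $t_2(a)$ commute in $\wh G$, but any lifts have commutator $a$ modulo $R$. So $E$ is non-split.

The group $\Gamma/R_0$ lies in $(F/F_3)\wr S_N$, which is an extension of $\F_p^2\wr S_N$ by $\F_p^N$. Let $\Theta$ be its class. Under Shapiro's lemma, $\Theta$ corresponds to the pullback of the class $\eta\in H^2(\F_p^2,\F_p)$ of $F/F_3$. Hence $\Theta^2$ is the transfer of the pullback of $\eta^2$. But $\eta$ is a product of two classes of degree one, so $\eta^2=0$. The inclusion $X\subset\F_p^N$ preserves the forms and sends the class of $\Gamma/R_0$ to the pullback of $\Theta$. This proves (a).

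The preimage of $C$ in $\Gamma$ is generated by $\wh U$, by $(c,1,\dots,1)$ and, if $p\mid N$, by the diagonal elements $(u_j,\dots,u_j)$. It has class at most two and these generators have order $p$, so it has exponent $p$. Computing commutators with $S_N$ and the $t_j(x)$, we find that the functionals $\xi$ of $(c,1,\dots,1)$, $(u_1,\dots,u_1)$ and $(u_2,\dots,u_2)$ are the first coordinate on $X$, $e_2^*$ and $-e_1^*$. These elements lie over $e_2\wedge e_1$, $e_1\wedge\delta$ and $e_2\wedge\delta$, where $\delta=(1,\dots,1)$. This proves (b).

If $p\nmid N$, then $\F_p^N=X\perp\langle(1,\dots,1)\rangle$. On $\wh G/C$ the class $\Theta$ decomposes as $L+N^{-1}b_{12}(\mu)\,(1,\dots,1)$, where $L$ inflates to the class of $E/R$. Hence $L^2=-N^{-1}b_{12}^2(\mu)$. For the form $\lambda\sum x_ly_l$, the square is multiplied by $\lambda=Q(a)/2$, and the generators of $R_0$ and $C$ are rescaled. Since $\lambda/N$ and $2NQ(a)$ differ by a square, (c) follows.

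\emph{The case $(A_1,3)$, $p=3$.} Apply the last construction with $N=3$. The group with roots $\Phi(A_2)+\langle e_1,e_2\rangle$ has type $(A_1,3)$, with $R=\langle\delta,e_1,e_2\rangle$. It is a quotient of $\Gamma/\wh U$, and both have order $2\cdot3^6$. The arguments above therefore apply unchanged.
\end{proof}

\subsection{There are no other extensions}

\begin{proposition}\label{prop:upper}
Let $r\ge1$. Then $H^2(\wh G,U)$ has dimension one if $(H,r)$ is exceptional, and is zero otherwise. For $r=1$ it embeds naturally in $H^1(\wh H,S^2W)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:exist}, only the upper bound is needed. Let $E$ be an extension of $\wh G$ by $U$, and put $\ol E=E/R$. By Lemma \ref{lem:cover}(b), $E$ splits if $\ol E$ does. Let $\tilde\cN$ and $\ol\cN$ be the preimages of $\cN$ in $E$ and $\ol E$. Note that $R$ is central in $E$ and $W$ is central in $\ol\cN$.

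\emph{Step 1: $r=1$ and $H$ singular.} The group $X\rtimes H$ is the quotient of the affine Weyl group by the relation $(s_0s_\vartheta)^p=1$, where $\vartheta$ is the highest root. Lemma \ref{lem:dihedral} applies to this relation and to the Coxeter relations. So $E$ splits, and every splitting over $H$ extends.

\emph{Step 2: $r=1$ and $H$ non-singular.} By Lemma \ref{lem:bilinear}(a), the group $D=\ol\cN$ is abelian. The commutator of $\tilde\cN$ is an invariant alternating form $D\times D\to R$. It vanishes on $W$ and pairs $D/W$ with $W$ by $(\ ,\ )$. So it is non-degenerate, $pD=0$, and $D$ defines a class $\sigma\in H^1(\wh H,S^2W)$. This class depends linearly on that of $E$.

Suppose $\sigma=0$, so that $D=W\oplus D'$ as a module. By Lemma \ref{lem:bilinear}(a), $D'$ is isotropic. Its preimage in $E$ is thus an abelian normal subgroup. It is elementary abelian, since the $p$-th power map is an invariant functional on $D'$. The group $\ol E$ permutes the complements of $R$ in this preimage, and $W$ permutes them simply transitively. The stabilizer of one complement splits $\ol E$.

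\emph{Step 3: $r\ge2$ and $\dim W\ge2$.} A bar will denote a lift to $\ol E$. The map $z\mapsto[\bar c_{jk},\bar t_l(z)]$ from $X$ to $W$ is equivariant, so it is a multiple of the projection. Take a root $a$ and a vector $z\perp a$ with non-zero image in $W$. The commutators of $\bar t_l(z)$ with $\bar t_j(a)$ and $\bar t_k(a)$ lie in $W$, so they are central in $\ol\cN$. By the Hall--Witt identity, $\bar t_l(z)$ commutes with $\bar c_{jk}$. So the multiple is zero.

Thus the preimage $Y_{jk}\subset\ol E$ of $\langle c_{jk}\rangle$ is central in $\ol\cN$. Since $W^H=0$, it is killed by $p$ and $M(H)$ acts on it trivially. Commutators define equivariant bilinear maps
\[
d_{jk}:X\times X\to Y_{jk},\qquad d_{jk}(x,y)=[\bar t_j(x),\bar t_k(y)] .
\]

We claim that $\ol E$ splits if $d_{jk}(x,y)=(x,y)\bar c_{jk}$ for suitable $H$-invariant lifts $\bar c_{jk}$. By \eqref{eq:rel}, it suffices to find splittings over the groups $t_j(X)\rtimes\wh H$ which agree on $\wh H$. If $H$ is singular, Step 1 provides them. Otherwise all splittings over $\wh H$ are conjugate. By Step 2, it is then enough to split the module $D_j\subset\ol E$ lying over $t_j(W)$.

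Take $k\ne j$. The element $\bar c_{jk}$ is central in $\ol E$. Its lifts are central in $E$, because $E$ is generated by involutions and so $\Hom(E,R)=0$. The commutator in $E$ is therefore an invariant bilinear map from $D_j\times D_k$ to a central elementary abelian subgroup containing $e_j$ and $e_k$. Compose it with a functional which is $0$ on $e_j$ and $1$ on $e_k$. We get an invariant pairing $D_j\times(D_k/W)\to\F_p$ which is perfect on $W\subset D_j$. This splits $D_j$ and proves the claim.

By Lemma \ref{lem:bilinear}(b), we are done unless $H$ is symmetric.

\emph{Step 4: $r\ge2$ and $H$ symmetric.} Scale the form to be $\sum x_ly_l$. By Lemma \ref{lem:bilinear}(c), $d_{jk}(x,y)=\sum x_ly_lc_l$. The vector $c_1-c_2$ is negated by a transposition. So, with the notation \eqref{eq:x0},
\[
d_{jk}(x_0,a)=c_1-c_2=\omega_{jk}a,\qquad\omega_{jk}\in\F_p .
\]
The scalars $\omega_{jk}$ depend linearly on the class of $E$. If they all vanish, then $E$ splits by Step 3. This gives the bound for $r=2$.

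The commutator in $E$ of lifts of $t_i(z)$ and $c_l$ is a linear function of $z$ with values in $R$, invariant under the stabilizer of $l$. Hence it equals $z_l\rho$, with $\rho$ independent of $l$. Evaluating on $c_1-c_2$ gives $\rho=\omega_{jk}e_i$. So, for lifts to $E$,
\[
[\tilde t_i(z),[\tilde t_j(x),\tilde t_k(y)]]=\Bigl(\sum_lx_ly_lz_l\Bigr)\omega_{jk}e_i .
\]
The group $\tilde\cN$ has class at most three, and the Jacobi identity gives $\omega_{jk}e_i+\omega_{ki}e_j+\omega_{ij}e_k=0$. If $r\ge3$, all $\omega_{jk}$ vanish.

\emph{Step 5: $r\ge2$ and $\dim W=1$.} Scale so that $W=\langle a\rangle$ with $Q(a)=1$, and identify the abelianization of $\cN$ with $R$ by $t_e(a)\mapsto e$. In $\ol\cN$ we have $[z,[x,y]]=\tau(x,y,z)a$ for a trilinear form $\tau$ on $R$, which depends linearly on the class of $E$. If $\tau=0$, the groups $Y_{jk}$ are central in $\ol\cN$, and $E$ splits as in Step 3.

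The group $\tilde\cN$ has class at most four. In it the Jacobi identity gives
\[
[[w,z],[x,y]]=\tau(x,y,z)w-\tau(x,y,w)z .
\]
Taking $(w,z)=(x,y)$ shows that $\tau$ is alternating. In particular $\tau=0$ for $r=2$. By skew-symmetry the left side also lies in $\langle x,y\rangle$, so $\tau=0$ for $r\ge4$. For $r=3$ the alternating forms make up a line, and the Jacobi identity in $\ol\cN$ gives $3\tau=0$.
\end{proof}

\section{Central classes and their products}

Now let $G\subset O(V)$ be any reflection group. It is generated by pairwise commuting indecomposable groups $G_i$, whose root spans $U_i$ are mutually orthogonal. We use the notation of Section 4 with an index $i$, and put
\[
\wh G=\prod\wh G_i,\qquad C=\bigoplus C_i,\qquad U=\sum U_i,\qquad R=\sum R_i .
\]
Then $V^G=U^\perp$ and $R=U\cap V^G$. By Proposition \ref{prop:structure}, $G=\wh G/Z$, where
\begin{equation}\label{eq:Z}
Z=\bigoplus_iM(H_i)\oplus\ker\Bigl(\bigoplus_i\wedge^2\wh R_i\to\wedge^2V\Bigr)\subset C .
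\end{equation}
By Lemma \ref{lem:cover}(b), $Z$ is the $p$-part of the Schur multiplier of $G$, and $H^2(G,Y)=\Hom(Z,Y)$ for trivial $\F_p$-modules $Y$. We write $z_i$ for the components of $z\in C$. Let $\cK\subset\Hom(Z,R)$ be spanned by the contractions $z\mapsto\chi_\xi(z_i)$ of \eqref{eq:chi}, for all $i$ and all $\xi\in\wh U_i^*$.

\begin{lemma}\label{lem:sequence}
We have $H^2(\wh G,V)=\bigoplus H^2(\wh G_i,U_i)$, and there is an exact sequence
\[
0\to\Hom(Z,V^G)/\cK\to H^2(G,V)\to\bigoplus_iH^2(\wh G_i,U_i).
\]
\end{lemma}

\begin{proof}
Let $E$ be an extension of $\wh G$ by $V$. Let $E_i$ be generated by all involutions lifting reflections of $\wh G_i$. It contains $U_i$. The quotient $E_i/U_i$ is a central extension of $\wh G_i$ by an $\F_p$-space and is generated by involutions, so it equals $\wh G_i$. The groups $E_i$ commute pairwise by Lemma \ref{lem:dihedral}. Hence $E$ is the pushout of $\prod E_i$ along $\bigoplus U_i\to V$. Conversely, this procedure recovers the $E_i$ from such a pushout.

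The sequence is the inflation--restriction sequence. The image of $H^1(\wh G,V)$ in $\Hom(Z,V^G)$ is $\cK$ by Lemma \ref{lem:cover}(a).
\end{proof}

For any subgroup $Z'\subset C$, a quadratic form $q$ on $Z'$ defines a class $q(\mu)\in H^4(\wh G/Z',\Q/\Z)$ as before. Let $\cQ_i$ be the space of quadratic forms $q$ on $C_i$ with $q(\mu)=0$ in $H^4(\wh G_i/C_i,\Q/\Z)$. We regard $\cQ=\bigoplus\cQ_i$ as a space of forms on $C$.

\begin{lemma}\label{lem:quadratic}
Every $p$-primary class in $H^4(\wh G/Z',\Q/\Z)$ which vanishes on $\wh G$ has the form $q(\mu)$. Moreover, $q(\mu)=0$ if and only if $q\in\cQ|_{Z'}$.
\end{lemma}

\begin{proof}
Let $A$ be the $p$-primary part of $\Q/\Z$. By Lemma \ref{lem:cover}(b), $H^1(\wh G,A)=H^2(\wh G,A)=0$. The Serre spectral sequence of the fibration $B\wh G\to B(\wh G/Z')\to K(Z',2)$ thus gives an exact sequence
\[
H^3(\wh G,A)\to H^4(K(Z',2),A)\to H^4(\wh G/Z',A)\to H^4(\wh G,A).
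\]
The second term is the space of quadratic forms on $Z'$ \cite{EM}, and the middle map is $q\mapsto q(\mu)$. By the K\"unneth formula, $H^3(\wh G,A)=\bigoplus H^3(\wh G_i,A)$. By naturality of transgression, the $i$-th summand has image $\cQ_i|_{Z'}$.
\end{proof}

\begin{proposition}\label{prop:null}
For a component of type $(H,r)$, the space $\cQ_i$ is given by Table \ref{tab:null}.
\end{proposition}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$H$ & $\cQ_i$ is spanned by\\ \hline
$A_1$ & the kernel of the product $S^2(\wedge^2R_0^*)\to\wedge^4R_0^*$\\ \hline
$\ol A_n$, $p^2\mid n+2$ & all $m_jb_{kl}+m_kb_{lj}+m_lb_{jk}$\\ \hline
$\ol A_n$, $p^2\nmid n+2$ & all $m_jb_{kl}+m_kb_{lj}+m_lb_{jk}$ and all $m_jm_k$\\ \hline
$\ol E_5$ & all $m_jm_k$\\ \hline
$J_6$ & $m^2$ and all $mb_{jk}$\\ \hline
$J_7$ & $m^2$\\ \hline
any other & $0$\\ \hline
\end{tabular}
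\medskip
\caption{Relations among products of central classes.}\label{tab:null}
\end{table}

\begin{proof}
We have $\wh G_i/C_i=B\rtimes H$, where $B=W\otimes R_0$. We use the same letters for the coordinates on $C_i$ and for their classes in $H^2(B\rtimes H,\F_p)$. On $B$, the classes $m$ and $m_j$ vanish, while $b_{jk}$ is the alternating form pairing the $j$-th and $k$-th copies of $W$. Evaluation on Pontryagin products shows that $\wedge^dB^*$ is a natural summand of $H^d(B,\Q/\Z)$.

\emph{Products of the $b_{jk}$.} If $H=A_1$, then $B$ has index two, and the first row follows. Otherwise choose orthogonal anisotropic vectors $w,w'\in W$. The restriction of $q(\mu)$ to $(w\otimes R_0)\times(w'\otimes R_0)$ has a component of bidegree $(2,2)$, which is a non-zero multiple of the polarization of $q|_{\wedge^2R_0}$. So a form in $\cQ_i$ contains no products of two $b_{jk}$. Only singular groups, $J_6$ and $J_7$ remain.

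\emph{Products of the $m_j$.} Let $H$ be singular. The element $-1\in GL(R_0)$ separates the terms $m_jm_k$ from the terms $m_jb_{kl}$. Since $S^2R_0^*$ is an irreducible $GL(R_0)$-module, for the first kind it suffices to decide whether $m_1^2$ vanishes. Here we may take $r=1$, so that $m_1$ is the class of $X\rtimes H\to W\rtimes H$.

Let $\Lambda$ be the root lattice and $\Lambda'=\Lambda^*\cap p^{-1}\Lambda$. Then $m_1$ is the reduction to $\Lambda'/\Lambda=\rad X$ of the class of the extension $p^{-1}\Lambda\rtimes H$ of $W\rtimes H$ by $\Lambda'$. The discriminant group of $\Lambda$ is cyclic. If its order is not divisible by $p^2$, the pairing on $\Lambda'/\Lambda$ is non-zero, and Lemma \ref{lem:lattice} gives $m_1^2=0$.

If $H=S_N$ with $p^2\mid N$, identify the $N$ letters with a union of copies of $\F_p^2$, on which $\F_p^2$ acts by translation. The two coordinate functions lie in $X$, and their images in $W$ are translation invariant. We obtain a subgroup $\F_p^4\subset W\rtimes H$ on which $m_1$ has a non-degenerate commutator form. Hence $m_1^2\ne0$.

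\emph{Mixed products for singular $H$.} Let $q=\sum_{j,\,k<l}\alpha_{jkl}m_jb_{kl}$, with $\alpha$ skew in $k,l$. Choose $\eta\in X^*$ with $\eta(\delta)=1$, and let $\eta_j$ be $\eta$ on the $j$-th copy of $X$. In the spectral sequence of $B\rtimes H$, the leading term of $q(\mu)$ lies in $H^1(H,\wedge^3B^*)$, which receives no differentials. It is represented by the coboundary of the form $\Psi=\sum\alpha_{jkl}\,\eta_j\wedge b_{kl}$ on $X\otimes R_0$. So it vanishes exactly when there is an invariant alternating form $\Psi'$ on $X\otimes R_0$ with $\Psi-\Psi'\in\wedge^3B^*$, that is, with
\[
\Psi'(\delta\otimes e_j,y\otimes e_k,z\otimes e_l)=\alpha_{jkl}(y,z).
\]
By Lemma \ref{lem:bilinear}(d), this means $\alpha=0$ for $\ol E_5$. For $\ol A_n$ it forces $\Psi'$ to be proportional to $\alpha\otimes\sum x_ly_lz_l$, and so it means that $\alpha$ is alternating.

It remains to see that, for $\ol A_n$, the class $m_1b_{23}+m_2b_{31}+m_3b_{12}$ itself vanishes. It is negated by each of the three sign changes $e_j\mapsto-e_j$. The remaining terms $H^d(H,H^{4-d}(B,\F_p))$, $d\ge2$, contain no such non-zero vector.

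\emph{The groups $J_6$ and $J_7$.} Here $H'$ is $\ol A_4$ or $\ol E_5$. By \eqref{eq:H2P}, the restriction of $m$ to $P=W'\rtimes H'$ is a non-zero multiple of the class $m_1$ above. Hence $m^2=0$.

For $J_6$, Proposition \ref{prop:low}(c) and the inflation--restriction sequence show that $m\otimes Q=0$ in $H^2(H,S^2W)$. So the leading term of $mb_{jk}$ in $H^2(H,\wedge^2B^*)$ vanishes. The sign changes of $e_j$ and $e_k$ then show, as above, that $mb_{jk}=0$.

For $J_7$, the stabilizer of a root $a$ is $J_6$, and $m$ restricts to it non-trivially. Indeed, on the stabilizers of an isotropic vector this is the restriction of $m_1$ from $E_6$ to $A_5$, and the orthogonal complement of a root in $X(E_6)$ is $X(A_5)$. Restriction to the direct product $(a\otimes R_0)\times J_6$ now shows that the classes $mb_{jk}$, $j<k$, are linearly independent.
\end{proof}

\section{Classification of reflection fusion categories}

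\subsection{Irreducible reflection fusion categories}

\begin{theorem}\label{thm:irr}
Let $H\subset O(W)$ be an irreducible reflection group over $\F_p$. Then $H^2(H,W)=\F_3$ if $H$ is $O_2(7,3)$ or $O_i^-(8,3)$, and $H^2(H,W)=0$ otherwise. Every class in $H^2(H,W)$ has square zero. Hence, up to twisting, there are exactly three reflection fusion categories for each of these groups, and exactly one for every other irreducible group.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dihedral} we may assume that $H$ is non-Coxeter, and we may also assume $-1\notin H$. If $n=3$, then $H^2(H,W)=0$ by \eqref{eq:weight} and Lemma \ref{lem:T}(a).

Let $n\ge4$ and $H\ne K_6$. Then $H'$ is an irreducible reflection group; for $n=4$ it is dihedral of order $p+1\ge6$. So $P$ is an indecomposable reflection group of type $(H',1)$. Lemma \ref{lem:sequence} and Proposition \ref{prop:upper} give an exact sequence
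\begin{equation}\label{eq:P}
H^2(P,\F_p)\otimes e\longrightarrow H^2(P,W)\xrightarrow{\ \sigma\ }H^1(\wh{H'},S^2W').
\end{equation}

\emph{The case $p\ge5$.} By \eqref{eq:H2P}, the weights of the first term lie in $\{0,1\}$. In the last term $S^2W'$ occurs as a submodule of $\Hom(T,W')$, so it has weight $-1$. None of these weights is $(p-1)/2$, so $H^2(H,W)=0$.

\emph{The upper bound for $p=3$.} Now $H=K_n$ with $n\ge6$. Suppose that $L\in H^2(H,W)$ restricts to $P$ as $\nu\otimes e$, with $\nu$ inflated from $H^2(H',\F_3)$. The reflection $r_{e-f}\in H$ centralizes $H'$ and exchanges $e$ and $f$. So $\nu\otimes e=\nu\otimes f$ in $H^2(H',W)$. Since $\langle e,f\rangle$ is a trivial summand of $W$ for $H'$, we get $\nu=0$ and $L=0$.

For $n\ge7$, every class in $H^2(P,\F_3)$ is inflated from $H'$, by \eqref{eq:H2P}. Therefore $\sigma$ embeds $H^2(K_n,W)$ in $H^1(\wh J_{n-2},S^2W')$. By Proposition \ref{prop:low}(c), this space is a line for $n=7,8$ and is zero for $n\ge9$.

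For $n=6$, the group $P$ has a normal subgroup $P_1\supset T$ of index $3$ which is a reflection group of type $(D_4,1)$. By Lemmas \ref{lem:cover}(a) and \ref{lem:sequence} and Proposition \ref{prop:upper}, $H^1(P_1,W)=H^2(P_1,W)=0$. So every class of $P$ is inflated from $H^2(P/P_1,\langle e\rangle)$, and again $L=0$.

\emph{Existence.} It is known that $H^2(\Omega^-(8,3),W)\ne0$ \cite{Ku}; a non-split extension occurs in the Monster \cite{ATLAS}. The four-group $O(W)/\Omega(W)$ acts on this space. The product of the images of the two classes of reflections is the image of $-1$, which acts by $-1$. So one class of reflections fixes a non-zero vector. The two corresponding groups are exchanged by rescaling $Q$. Hence there is a non-zero $L\in H^2(K_8,W)$.

Its image $\sigma(L)$ is, up to sign, the class of the module $D$ of $G_{34}$. Let $K_7\subset K_8$ be the stabilizer of a root in $W'$. Restricting $L$ to $K_7\cap P$ gives the module $D$ of $G_{33}$, which is non-split. So $L|_{K_7}\ne0$. Since $H^2(K_7,\F_3)=0$, this gives a non-zero class with coefficients in the $7$-dimensional module.

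\emph{The obstruction.} Let $H$ be $K_7$ or $K_8$, so that $P$ has type $(J_5,1)$ or $(J_6,1)$. By Propositions \ref{prop:exist}(a) and \ref{prop:upper}, $L^2$ vanishes on $\wh P$. In the first case $\wh P=P$. In the second case Lemma \ref{lem:quadratic} shows that $L^2|_P$ is a multiple of $m^2$, which is zero by Proposition \ref{prop:null}. Since $P$ has index prime to $3$, we get $L^2=0$. Now apply Theorem \ref{thm:EG}.
\end{proof}

\subsection{Arbitrary reflection fusion categories}

We keep the notation of Section 5. Choose complements $W_i$ of $R_i$ in $U_i$, and put $V_\circ=(\bigoplus W_i)^\perp$. For exceptional components let $\kappa_i$ and $q_i$ be given by Table \ref{tab:exc}; for the others let them be zero. Recall that $Z$ is given by \eqref{eq:Z}, that $\cK$ is spanned by the contractions \eqref{eq:chi}, and that $\cQ$ is given by Table \ref{tab:null}.

\begin{theorem}\label{thm:main}
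Let $G\subset O(V)$ be any orthogonal reflection group over $\F_p$. Consider pairs $(\varepsilon,\phi)$, where $\varepsilon=(\varepsilon_i)$ is a family of elements of $\F_p$ with $\varepsilon_i=0$ unless $G_i$ is exceptional, and $\phi\in\Hom(Z,V_\circ)/\cK$. Then $\cR(G,V)$ is in bijection with the set of pairs such that
\begin{enumerate}
\item[(i)] $(\phi(z),u)=\varepsilon_i\,\kappa_i(z_i)(u)$ for all $i$, all $z\in Z$ and all $u\in\wh R_i$;
\item[(ii)] the quadratic form $z\mapsto Q(\phi(z))-\sum_i\varepsilon_i^2q_i(z_i)$ lies in $\cQ|_Z$.
\end{enumerate}
\end{theorem}

The bijection depends on choices of base points in certain torsors.

\begin{proof}
For each exceptional component, fix the extension $E_i$ of Proposition \ref{prop:exist} or, if $r_i=0$, a non-split extension from Theorem \ref{thm:irr}. By Lemma \ref{lem:sequence}, Proposition \ref{prop:upper} and Theorem \ref{thm:irr}, their classes form a basis of $H^2(\wh G,V)$. (The groups $\wh J_6$ and $\wh J_7$ contribute nothing, since a central involution acts by $-1$.) Let $E_\varepsilon$ be the extension of $\wh G$ by $V$ with class $\sum\varepsilon_i[E_i]$.

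\emph{Descent to $G$.} The class of $E_\varepsilon$ is inflated from $G$ exactly when $Z$ lifts to a central subgroup of $E_\varepsilon$. For $z\in Z$, let $\tilde z$ be a product of lifts of the $z_i$ from the factors. On $\wh G_i$ the cocycle $g\mapsto[g,\tilde z]$ is $\chi_{\xi_i}$, where $\xi_i|_{\wh R_i}=\varepsilon_i\kappa_i(z_i)$. By Lemma \ref{lem:cover}(a), the element $\tilde zv^{-1}$ is central exactly when $\xi_i=(v,\cdot)$ for all $i$.

The restrictions of $(v,\cdot)$ to the $W_i$ can be adjusted freely. So every $z$ has a central lift exactly when some $\phi$ satisfies (i). In that case the preimage of $Z$ is elementary abelian, by Proposition \ref{prop:exist}(b), and the central lifts can be chosen linearly. Hence $\varepsilon$ descends to $G$ if and only if (i) is solvable.

Fix such an $\varepsilon$. A class $L\in H^2(G,V)$ over $\varepsilon$ has an image
\[
\bar\phi\in H^2(G,V/U)=\Hom(Z,V/U),
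\]
which sends $z$ to the vector $v$ above. So $\bar\phi$ satisfies (i). Since $R^\perp=U+V^G$, Lemma \ref{lem:sequence} shows that every $\bar\phi$ satisfying (i) occurs, and that the classes $L$ with given $\varepsilon$ and $\bar\phi$ form a torsor over $\Hom(Z,R)/\cK$. Since $V/U=V_\circ/R$, the lifts $\phi$ of $\bar\phi$ form a torsor over the same group.

\emph{Comparison of the two conditions.} Fix $\bar\phi$. The $U_i$ are mutually orthogonal and $[E_i]^2=0$, so $L^2$ vanishes on $\wh G$. By Lemma \ref{lem:quadratic}, $L^2=q_L(\mu)$ for a quadratic form $q_L$ on $Z$, unique modulo $\cQ|_Z$. Let $q_\phi$ be the form in (ii).

Translation by $\psi\in\Hom(Z,R)$ changes both $q_L$ and $q_\phi$ by the form $z\mapsto2(\bar\phi(z),\psi(z))$. In particular, (ii) depends only on $\phi$ modulo $\cK$. As $\psi$ varies, these forms run through all quadratic forms which vanish on
\[
Z_0=\{z\in Z:\bar\phi(z)\perp R\}.
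\]
We claim that $q_L$ and $q_\phi$ agree on $Z_0$ modulo $\cQ|_{Z_0}$. Granting this, we can identify the two torsors so that $q_L\equiv q_\phi$ modulo $\cQ|_Z$, and the theorem follows from Theorem \ref{thm:EG}.

To prove the claim, inflate $L$ to $G_0=\wh G/Z_0$. Its image in $H^2(G_0,V/R^\perp)$ is zero, so it comes from $H^2(G_0,R^\perp)$. Its square can thus be computed in the orthogonal sum of modules
\[
R^\perp/R=V^G/R\ \perp\ \bigoplus_iU_i/R_i .
\]
The first summand contributes $(Q\circ\phi)(\mu)$. Let $L_i\in H^2(G_0,U_i/R_i)$ be the other components. The inflation of $L_i$ to $\wh G$ is $\varepsilon_i[E_i/R_i]$, because $H^2(\wh G,R^\perp)\to H^2(\wh G,V)$ is injective. This inflation determines $L_i$, because $U_i/R_i$ has no invariants. In particular $L_i=0$ if $\varepsilon_i=0$.

Suppose $\varepsilon_i\ne0$. If the type is $(A_n,2)$, then $L_i^2=-\varepsilon_i^2q_i(\mu)$ by Proposition \ref{prop:exist}(c). For every other exceptional type, $\kappa_i$ is injective, so (i) gives $z_i=0$ for $z\in Z_0$. Then $L_i$ is pulled back from $\wh G_i$, and $L_i^2=0$. Thus $L^2=q_\phi(\mu)$ on $G_0$, and the claim follows from Lemma \ref{lem:quadratic}.
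\end{proof}

\begin{corollary}
If the Schur multiplier of $G$ has order prime to $p$, then $|\cR(G,V)|=p^k$, where $k$ is the number of exceptional components of $G$.
\end{corollary}

\begin{proof}
In this case $Z=0$.
\end{proof}

\begin{corollary}
Suppose that $G$ acts completely reducibly on $V$. If $p\ge5$, there is exactly one reflection fusion category with group $G$, up to twisting. If $p=3$, the categories are parametrized by a scalar in $\F_3$ for each component $O_2(7,3)$ or $O_i^-(8,3)$, together with pairwise orthogonal vectors in $V^G$, one for each component $O_i^-(6,3)$ or $O_1(7,3)$.
\end{corollary}

\begin{proof}
The module $U_i$ has no trivial quotient, so $R_i=0$ and $r_i=0$. Hence $Z=\bigoplus M(H_i)$, $V_\circ=V^G$ and $\cK=0$. Condition (i) is empty, and (ii) says that $Q\circ\phi$ is diagonal.
\end{proof}

\begin{remark}
The isometry $-1$ exchanges $L$ and $-L$. If equivalences are allowed to act non-trivially on the trivial component, the three categories in Theorem \ref{thm:irr} therefore give exactly two twist classes: the canonical one of \cite{EG}, and one other.
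\end{remark}

\end{document}
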